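\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\comp}{comp}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\cL{\mathcal{L}}
\def\U{\mathcal{U}}
\def\W{\mathcal{W}}
\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}
\def\bC{\mathbf{C}}
\def\eps{\varepsilon}

\title{Where centered families stop minimizing the number of comparable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family in the poset $\{0,1,\ldots,k\}^n$ is \emph{centered} if its elements lie as near to the middle layer as its size allows. Call $M$ \emph{good} if a centered family has the fewest comparable pairs among all families of size $M$. Kleitman proved that every size is good when $k=1$. For $k=2$ and large $n$, Balogh, Pet\v{r}\'{i}\v{c}kov\'{a} and Wagner placed the first bad size between about three and six middle layers, and expected every size up to five layers to be good. We confirm this and determine the first bad size exactly. We also show that almost every size is good up to $\log_{3/2}n$ layers and almost none is good afterwards, and that good sizes die out at $3\log_2n$ layers. For every $k\ge3$ we show that the first bad size is asymptotic to the size of the middle layer.
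\end{abstract}

\section{Introduction}

Two distinct elements of a poset form a \emph{comparable pair} if one lies below the other. By Sperner's Theorem, a family in $\{0,1\}^n$ that is larger than the middle layer contains such a pair. Erd\H{o}s and Katona asked how many it must contain, and Kleitman~\cite{kleitman} found the minimum for families of every size. The corresponding problem for longer chains was studied in~\cite{bw,dgs,dgks} and solved by Samotij~\cite{samotij}. His theorem covers a class of posets whose automorphisms act transitively on maximal chains. We study $\{0,1,\ldots,k\}^n$, where this symmetry is absent for $k\geq2$ and elements of one layer can have very different numbers of neighbors.

\subsection{Centered families in $\{0,1,\ldots,k\}^n$}

Order $\{0,1,\ldots,k\}^n$ coordinatewise. The \emph{height} of $A$ is $h(A)=\sum_jA_j-nk/2$, and $\cL_r$ is the layer of elements of height $r$. Let $\Sigma_j=\Sigma_j(n,k)$ be the number of elements in the $j$ middle layers. A family $\F$ is \emph{centered} if $|h(A)|\le|h(B)|$ whenever $A\in\F$ and $B\notin\F$. It is \emph{optimal} if no family of the same size has fewer comparable pairs, and we write $\comp(\F)$ for the number of these pairs. We call $M$ \emph{good} if some centered family of size $M$ is optimal, and \emph{bad} otherwise. Let $M_0(n,k)$ be the smallest bad size. All logarithms are to base $2$ unless another base is shown.

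Kleitman's theorem says that there are no bad sizes for $k=1$. Noel, Scott and Sudakov~\cite{nss} and Balogh and Wagner~\cite{bw} conjectured the same for every $k$ and large $n$. Balogh, Pet\v{r}\'{i}\v{c}kov\'{a} and Wagner disproved this.

\begin{theorem}[Balogh--Pet\v{r}\'{i}\v{c}kov\'{a}--Wagner~\cite{bpw}]\label{old}
Fix $\eps>0$ and $k\ge2$, and let $n$ be sufficiently large.
\begin{enumerate}
\item[(a)] $(1-\eps)\Sigma_3(n,2)<M_0(n,2)\le\Sigma_6(n,2)-\binom n3-1$.
\item[(b)] The size $\Sigma_j(n,k)$ is bad whenever $(1+\eps)\log n\le j\le\sqrt n/\log n$.
\end{enumerate}
\end{theorem}

They asked which sizes are good~\cite[Question~6.2]{bpw}, and expected that for $k=2$ these include all $M\le\Sigma_5$. Lower bounds on $\comp(\F)$ for larger families appear in~\cite{nss,frt}, but we know of no improvement on Theorem~\ref{old}. Our main result closes the gap in part~(a). To state it, put
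\begin{equation}\label{defd}
d_e(r,i)=\sum_{q\ge0}\binom{i+r}{q}\binom{n-i-q}{e-2q},\qquad D_e(r,i)=d_1(r,i)+\dots+d_e(r,i).
\end{equation}

\begin{theorem}\label{main}
Let $n$ be sufficiently large, and let $t$ be the largest integer with $2t^2+t+11\le n$. Then
\[
M_0(n,2)=\Sigma_6-\sum_{i=0}^{t}\frac{n!}{i!\,(i+3)!\,(n-2i-3)!}+D_5(3,t)-D_4(2,t-1)-\binom{n-2t}{5}.
\]
In particular $M_0(n,2)=\Sigma_6-n^{(1+o(1))\sqrt{n/2}}$, and every $M\le\Sigma_5$ is good.
\end{theorem}

\subsection{Larger families and larger $k$}

For $k=2$ the first failure is far from the end of the good sizes. Our next theorem locates three further thresholds. The first of them shows that the lower end of the range in Theorem~\ref{old}~(b) is sharp.

\begin{theorem}\label{large}
There is a constant $C$ such that the following hold for $k=2$, every $\eps>0$ and all sufficiently large $n$.
\begin{enumerate}
\item[(a)] The size $\Sigma_j$ is good for every $j\le(1-\eps)\log n$.
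\item[(b)] The proportion of good sizes in $[\Sigma_{j-1},\Sigma_j)$ is $1-o(1)$ if $2\le j\le(1-\eps)\log_{3/2}n$, and is $o(1)$ if $(1+\eps)\log_{3/2}n\le j\le n$.
\item[(c)] The largest good size below $3^n-n^C$ lies between $\Sigma_{(3-\eps)\log n}$ and $\Sigma_{(3+\eps)\log n}$.
\end{enumerate}
\end{theorem}

Every $M\le\Sigma_1$ is good, because the middle layer is an antichain. For $k\ge3$ this trivial range is asymptotically all that precedes the first failure.

\begin{theorem}\label{bigk}
For every fixed $k\ge3$ we have $M_0(n,k)=(1+o(1))\Sigma_1(n,k)$.
\end{theorem}

We use one compression lemma from~\cite{bpw}, which goes back to Kleitman's method. After that we prove optimality by putting weights on comparable pairs. The way the weights are used is the standard linearization of a quadratic $0$--$1$ problem~\cite{hhs}, and they play a role like that of the random chains in~\cite{nss}. The main work is to construct them. Our non-centered families come from local exchanges, as do those in~\cite{bpw}.

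\section{Balanced weightings}\label{secw}

In Sections~\ref{secw}--\ref{seclarge} we have $k=2$ and $n$ is large. The \emph{neighbors} of an element are the other elements comparable with it, and its \emph{degree} in $\F$ is its number of neighbors in $\F$. The \emph{distance} of a comparable pair is the difference of the heights. The \emph{index} of an element is the smaller of its number of $0$'s and its number of $2$'s. Let $\C_{r,i}$ be the set of elements of height $r$ and index $i$. For $r\ge0$ an element of $\C_{r,i}$ has $i$ zeros and $i+r$ twos, so $|\C_{\pm r,i}|=n!/(i!\,(i+r)!\,(n-2i-r)!)$. It has $d_e(r,i)$ neighbors $e$ layers below it, and an element of $\C_{-r,i}$ has equally many $e$ layers above it.

We use~\eqref{defd} for all $0\le i\le n/2$. Clearly $d_e(r,i)$ is nondecreasing in $r$. It is the coefficient of $x^e$ in $(1+x)^{n-i}(1+\frac{x^2}{1+x})^{i+r}$. Raising $i$ by one multiplies this series by $1-x/(1+x)^2$, and raising $r$ by one multiplies it by $1+x^2/(1+x)$. Hence, uniformly for $r,e=O(\log n)$,
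\begin{equation}\label{asym}
\begin{gathered}
D_e(r,i)\sim\frac{(n-i)^e}{e!},\qquad D_e(r,i)-D_e(r,i+1)\sim\frac{(n-i)^{e-1}}{(e-1)!}\quad(e\ge1),\\
D_e(r+1,i)-D_e(r,i)\sim\frac{(n-i)^{e-2}}{(e-2)!}\quad(e\ge2),
\end{gathered}
\end{equation}
and the same estimates hold for $d_e$.

Call $\F$ \emph{compressed} if it contains $B$ whenever $B$ is a neighbor of some $A\in\F$ and either $0\le h(B)<h(A)$ or $h(A)<h(B)\le0$.

\begin{lemma}[{\cite[Lemma~2.3]{bpw}}]\label{compress}
For every $M\le3^n$ there is a compressed optimal family of size $M$.
\end{lemma}

If $M>\Sigma_1$, such a family contains $\cL_0$. Indeed, it has a comparable pair, since $\cL_0$ is a largest antichain~\cite{btk}. A missing element of $\cL_0$ would have degree zero, and could replace one member of that pair.

A comparable pair $(A,B)$ is \emph{crossing} if $h(A)>0>h(B)$. For $X\in\C_{\pm r,i}$ with $r\ge1$ let $w(X)=D_r(r,i)$; this counts the neighbors of $X$ with height between $0$ and $h(X)$. For $\F\supseteq\cL_0$ define
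\[
\Phi_\lambda(\F)=\sum_{X\in\F\setminus\cL_0}w(X)+\#\{\text{crossing pairs in }\F\}-\lambda|\F|.
\]
If $\F$ is compressed, and in particular if it is centered, then $\Phi_\lambda(\F)=\comp(\F)-\lambda|\F|$. So $M>\Sigma_1$ is good if for each $\F\supseteq\cL_0$ of size $M$ we can find some $\lambda$ and a centered family $\G$ of size $M$ with $\Phi_\lambda(\G)\le\Phi_\lambda(\F)$.

Give each crossing pair a weight $f(A,B)\in[0,1]$. The \emph{load} $\hat f(X)$ is $w(X)$ plus the total weight of the pairs containing $X$. Checking the contribution of each crossing pair gives
\begin{equation}\label{ident}
\Phi_\lambda(\F)=c+\sum_{X\in\F\setminus\cL_0}\big(\hat f(X)-\lambda\big)+\sum_{A,B\in\F}\big(1-f(A,B)\big)+\sum_{A,B\notin\F}f(A,B),
\end{equation}
where $c$ does not depend on $\F$ and the last two sums are over crossing pairs.

Now fix $1\le m\le2\log n$ and $\lambda>0$. Let $\I_m$ be the union of the layers $\cL_r$ with $|r|<m$, and write $\cL_{\pm m}=\cL_m\cup\cL_{-m}$. Let $\bC_m$ be the collection of families $\F$ with $\I_m\subseteq\F\subseteq\I_{m+1}$. These are exactly the centered families with sizes in $[\Sigma_{2m-1},\Sigma_{2m+1}]$. Abbreviate $d_e(i)=d_e(m,i)$ and $D_e(i)=D_e(m,i)$, with $D_0=0$, and put
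\[
\phi_e(i)=\min\Big\{1,\max\Big\{0,\frac{\lambda-D_{e-1}(i)}{d_e(i)}\Big\}\Big\},\qquad b_e(i)=\phi_e(i)\,d_e(i).
\]
Thus $b_1(i),b_2(i),\dots$ spread a total of $\lambda$ over the neighbors of an element of $\C_{m,i}$, nearest first. Each $\phi_e$ is nondecreasing. We call $\lambda$ \emph{admissible} if $D_{2m-2}(i)\le\lambda\le D_{2m+1}(i)$ for all $i\le n/2$.

\begin{definition}\normalfont
A pair $(r,r')$ with $r\ge r'\ge1$ is \emph{relevant} if $e=r+r'\in\{2m-1,2m,2m+1\}$; note that then $r'\le m\le r$. An \emph{$(r,r')$-weighting} gives weights in $[0,1]$ to the comparable pairs between $\cL_r$ and $\cL_{-r'}$. It is \emph{balanced} if, for all $i$ and $s$, each element of $\C_{r,i}$ has total weight at least $b_e(i)$ and each element of $\C_{-r',s}$ has total weight at most $b_e(s)$.
\end{definition}

We first show how balanced weightings are used. Give an element of $\C_{m,i}$ the \emph{price} $D_{2m-1}(i)$, and an element of $\C_{-m,i}$ the price $D_{2m}(i)$. A \emph{$\lambda$-family} is a family in $\bC_m$ that contains every element of price below $\lambda$ and no element of price above $\lambda$.

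\begin{lemma}\label{two}
If there is a balanced $(m,m)$-weighting, then every $\lambda$-family minimizes $\Phi_\lambda$ over $\bC_m$.
\end{lemma}

\begin{proof}
Summing over both layers shows that every element of index $i$ has total weight exactly $b_{2m}(i)$ in this weighting. Give weight $1$ to the other crossing pairs inside $\I_{m+1}$, and weight $0$ to the rest. An element of $\cL_{\pm m}$ of index $i$ then has load $D_{2m-1}(i)+b_{2m}(i)$. This is at most $\lambda$ if the element belongs to the $\lambda$-family $\G$, and at least $\lambda$ otherwise. So $\G$ minimizes the first sum in~\eqref{ident} over $\bC_m$. Elements of $\G\cap\cL_{-m}$ have $\phi_{2m}=1$, and elements of $\cL_m\setminus\G$ have $\phi_{2m}=0$. Hence the other two sums vanish for $\G$.
\end{proof}

\begin{lemma}\label{trunc}
Suppose that $\lambda$ is admissible and that every relevant pair with $r>r'$ has a balanced weighting. Let $\U\subseteq\W$ be families in $\bC_m$ such that, among the elements of $\cL_{\pm m}$ of index $i$,
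\begin{itemize}
\item $\W$ contains all if $D_{2m-1}(i)<\lambda$ and none if $D_{2m-1}(i)>\lambda$;
\item $\U$ contains all if $D_{2m}(i)<\lambda$ and none if $D_{2m}(i)>\lambda$.
\end{itemize}
Then for every $\F\supseteq\cL_0$ the family $\F'=(\F\cap\W)\cup\U\in\bC_m$ satisfies $\Phi_\lambda(\F')\le\Phi_\lambda(\F)$.
\end{lemma}

\begin{proof}
Use each given weighting between $\cL_r$ and $\cL_{-r'}$, and its mirror image between $\cL_{-r}$ and $\cL_{r'}$. Give weight $1$ to crossing pairs at distance at most $2m-2$. Give weight $0$ to all remaining pairs, including those between $\cL_m$ and $\cL_{-m}$.

Let $X\in\C_{\pm r,i}$. If $r>m$, then each distance $e\le2m+1$ contributes at least $b_e(i)$ to the load of $X$, so $\hat f(X)\ge\lambda$. If $r<m$, then each distance contributes at most $b_e(i)$, so $\hat f(X)\le\lambda$. Now let $r=m$. If $X\notin\W$, then $\hat f(X)\ge D_{2m-2}(i)+b_{2m-1}(i)=\lambda$. If $X\in\U$, then $\hat f(X)\le D_{2m-1}(i)+b_{2m+1}(i)=\lambda-d_{2m}(i)$.

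Consider crossing pairs that do not join $\cL_m$ to $\cL_{-m}$. Such a pair has weight $1$ if it lies in $\W$, because $\phi_{2m-1}=1$ on $\W\cap\cL_{\pm m}$. It has weight $0$ if it avoids $\U$, because $\phi_{2m+1}=0$ on $\cL_{\pm m}\setminus\U$. So the last two sums in~\eqref{ident} for $\F'$ count only the pairs of $\F'$ between $\cL_m$ and $\cL_{-m}$. Each element added to $\F$ in these two layers creates at most $d_{2m}(i)\le\lambda-\hat f(X)$ such pairs. Therefore
\begin{equation}\label{gain}
\Phi_\lambda(\F)-\Phi_\lambda(\F')\ge\sum_{X\in\F\setminus\W}\big(\hat f(X)-\lambda\big)+\sum_{X\in\I_m\setminus\F}\big(\lambda-\hat f(X)\big)+\sum_{A,B\notin\F}f(A,B),
\end{equation}
and every term on the right is nonnegative.
\end{proof}

Together the two lemmas give the following criterion.
\begin{equation}\label{crit}
\parbox{0.85\textwidth}{\emph{If $\lambda$ is admissible and every relevant pair has a balanced weighting, then every $\lambda$-family is optimal.}}
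\end{equation}

It remains to construct the weightings. Obstructions can only occur where $\phi_e$ leaves $0$ or reaches $1$. We call $s$ \emph{critical} for $e$ if
\[
s\ge\frac n3\ \text{ and }\ \Big|\frac{\lambda}{D_{e-1}(s)}-1\Big|\le\frac{\log^6n}{n},\qquad\text{or}\qquad s<\frac n3\ \text{ and }\ \Big|\frac{\lambda}{D_e(s)}-1\Big|\le\frac{\log^6n}{n}.
\]
Let $\kappa(\tau)=(1-\tau)^2/(4\tau(1-2\tau))$, and note that $\kappa(1/3)=1$.

\begin{lemma}\label{exist}
Let $(r,r')$ be relevant and $e=r+r'$. A balanced $(r,r')$-weighting exists if every $s$ that is critical for $e$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $0.1n\le s\le0.45n$ and $\kappa(s/n)^m\le n^{0.9}$;
\item[(ii)] $m\le3$, $s\ge n/3$, $r'\le2$ and $r>r'$;
\item[(iii)] $m\le3$, $s<n/3$, and either $r'=1<r$, or $r'=2$ and $s\ge n^{0.55}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=\phi_e$. The \emph{block} $(i,s)$ is the set of comparable pairs in $\C_{r,i}\times\C_{-r',s}$, and $E(i,s)$ is its size. Sorting the pairs $(A,B)$ by the number $q$ of coordinates with $(A_j,B_j)=(2,0)$ gives $E(i,s)=\sum_qE_q(i,s)$, where
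\[
E_q(i,s)=\frac{n!}{i!\,s!\,q!\,(r+i-s-q)!\,(r'+s-i-q)!\,(n-i-s-e+q)!}.
\]
A term with a negative factorial is zero. From now on $i=s+l$ with $l\ge1$, so $E(i,s)=0$ unless $l\le r'$. Comparing terms with the same $q$, and using $r\ge r'$, we get
\begin{equation}\label{blocks}
E(i,s)\le E(s,i),\quad E(i,s)\le\omega_l\Big(\frac{n-2s}{s+1}\Big)^lE(s,s),\quad E(i,s)\le\omega_l\Big(\frac{i}{n-2i-e}\Big)^lE(i,i),
\end{equation}
the last provided that $n-2i>e$. Here $\omega_l=\prod_{u=1}^l\frac{r'+1-u}{r+u}\le\binom{2m}{m+l}/\binom{2m}{m}\le1$.

Let $\delta(s,i)=(\phi(i)-\phi(s))E(i,s)$. We will \emph{anchor} each pair $s<i$ at one of its two ends. If the anchor is $i$, give the blocks $(i,s)$ and $(s,i)$ the weight $\phi(s)$; if it is $s$, give both the weight $\phi(i)$. Each diagonal block $(u,u)$ starts with weight $\phi(u)$. For each pair anchored at its upper end $i$, add a total weight of $\delta(s,i)$ evenly to the block $(i,i)$. For each pair anchored at its lower end $s$, remove a total weight of $\delta(s,i)$ evenly from the block $(s,s)$.

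Since $E(i,s)\le E(s,i)$, the pairs meeting $\C_{r,u}$ have average weight at least $\phi(u)$, and those meeting $\C_{-r',u}$ have average weight at most $\phi(u)$. By symmetry this holds at each single element. As $d_e(r',u)\le d_e(u)\le d_e(r,u)$, the weighting is balanced provided that the diagonal weights stay in $[0,1]$. For this it suffices that
\begin{equation}\label{room}
\sum_{i:\text{ anchor is }s}\delta(s,i)\le\phi(s)E(s,s)\qquad\text{and}\qquad\sum_{s:\text{ anchor is }i}\delta(s,i)\le(1-\phi(i))E(i,i)
\end{equation}
for all $s$ and all $i$, respectively.

Only pairs with $\delta(s,i)>0$ matter. They have $\phi(s)<1$ and $\phi(i)>0$, so $D_{e-1}(i)+b_e(i)\le\lambda\le D_{e-1}(s)+b_e(s)$. This rearranges to
\begin{equation}\label{inc1}
(\phi(i)-\phi(s))\,d_e(s)\le\phi(i)\big(D_e(s)-D_e(i)\big)+(1-\phi(i))\big(D_{e-1}(s)-D_{e-1}(i)\big),
\end{equation}
and~\eqref{asym} gives
\begin{equation}\label{inc2}
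\phi(i)-\phi(s)\le(1+o(1))\,l\,\Big(\frac{e\,\phi(i)}{n-i}+\frac{e(e-1)}{(n-i)^2}\Big).
\end{equation}

If $s\ge n/3$ and $\phi(s)\ge n^{-2}\log^5n$, we anchor the pair at $s$; here $E(i,s)\le E(s,s)$. If $s<n/3$ and $1-\phi(i)\ge n^{-1}\log^5n$, we anchor it at $i$; here $E(i,s)\le2E(i,i)$. By~\eqref{inc2}, these pairs use only an $o(1)$ fraction of the right-hand sides of~\eqref{room}.

For every remaining pair $s$ is critical, and we choose the other end. That is, if $s\ge n/3$ we anchor at $i$, and then $\phi(i)=O(n^{-2}\log^5n)$. If $s<n/3$ we anchor at $s$, and then $\phi(s)=1-o(1)$. We check~\eqref{room} in the three cases.

\textbf{Case (i).} Let $\rho=(n-2s)/s$. The binomial theorem gives
\[
\omega_l\,\rho^{\pm l}\le(2m+1)\Big(\frac{(1+\rho)^2}{4\rho}\Big)^m=(2m+1)\kappa(s/n)^m.
\]
By~\eqref{blocks} and~\eqref{inc2}, $\delta(s,i)$ is at most $n^{-0.1+o(1)}$ times the size of the anchor's diagonal block. Each anchor has at most $m$ such pairs.

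\textbf{Case (ii).} For $q+l\le r'$ we have
\[
E_q(i,s)=\frac{i!}{s!}\cdot\frac{(q+l)!}{q!}\cdot\frac{(r-l-q)!}{(r+l-q)!}\,E_{q+l}(i,i).
\]
Together with~\eqref{inc2} this gives $\delta(i-1,i)=O(1/n)E(i,i)$. If $l=2$, then $r'=2$, $q=0$, $e=r+2$ and $r\ge3$. As $i\le n-i$,
\[
\frac{\delta(i-2,i)}{E(i,i)}\le(1+o(1))\frac{2(r+2)(r+1)}{(n-i)^2}\cdot\frac{2i^2(r-2)!}{(r+2)!}\le\frac{4+o(1)}{r(r-1)}\le\frac23+o(1).
\]

\textbf{Case (iii).} If $r'=2$, then $\delta(s,i)=O(n^{-1}(n/s)^2)E(s,s)=o(E(s,s))$. If $r'=1$, then $l=1$ and $\omega_1=1/e$, so $\delta(s,s+1)\le(1+o(1))E(s,s)/(s+1)$. This suffices unless $s=0$.

For $s=0$, an element of $\C_{-1,0}$ has $\binom n{e-1}$ neighbors in $\C_{r,0}$, and its other neighbors in $\cL_r$ lie in $\C_{r,1}$. We have $D_e(0)-D_e(1)=\binom{n-1}{e-1}+O(n^{e-3})$ and $\phi(1)=1-o(1)$. Hence~\eqref{inc1} gives
\[
(\phi(1)-\phi(0))\,d_e(1,0)\le\phi(1)\binom{n-1}{e-1}+o(n^{e-2})\le\phi(1)\binom n{e-1}.
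\]
Thus $(\phi(1)-\phi(0))(E(0,0)+E(1,0))\le\phi(1)E(0,0)$, which says that $\delta(0,1)\le\phi(0)E(0,0)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{claim}\label{five}
Every $M\le\Sigma_5$ is good.
\end{claim}

\begin{proof}
Let $m\in\{1,2\}$ and $\Sigma_{2m-1}<M\le\Sigma_{2m+1}$, and let $\F\supseteq\cL_0$ have size $M$. Every $\lambda$ between $\min_iD_{2m-1}(i)$ and $\max_iD_{2m}(i)$ is admissible. The relevant pairs with $r>r'$ have $r'=1$, except for $(3,2)$ when $m=2$. For that pair $e=5$ and $\lambda=O(n^4)$, so no $s<n/3$ is critical. Thus Lemma~\ref{exist} supplies the weightings needed in Lemma~\ref{trunc}.

Start with $\U=\W=\I_m$ and let $\lambda$ increase. Add the elements of $\cL_{\pm m}$ of index $i$ to $\W$ one at a time when $\lambda=D_{2m-1}(i)$, and to $\U$ one at a time when $\lambda=D_{2m}(i)$. The size of $\F'=(\F\cap\W)\cup\U$ goes from $\Sigma_{2m-1}$ to $\Sigma_{2m+1}$ in steps of at most one. So at some point $|\F'|=M$, and Lemma~\ref{trunc} gives $\Phi_\lambda(\F')\le\Phi_\lambda(\F)$.
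\end{proof}

From now on $m=3$. Let $t_0\sim\sqrt{n/2}$ be the integer in the statement of the theorem, and put
\[
\lambda_t=D_5(3,t),\qquad\G_t=\I_3\cup\bigcup_{i>t}\C_{3,i},\qquad\mu=n^3/10.
\]
The $\lambda_t$-families are those between $\G_t$ and $\G_{t-1}$. If $\lambda\in\{\lambda_t,\lambda_t-\mu\}$, then $\lambda$ is admissible and every critical $s$ is within $O(\log^6n)$ of $t$. Moreover, nothing is critical for $e=7$, only $s\ge n/3$ can be critical for $e=6$, and only $s<n/3$ can be critical for $e=5$. So Lemma~\ref{exist} gives balanced weightings for all relevant pairs, except for $(3,3)$ when $t>0.44n$ and for $(3,2)$ when $t<n^{0.6}$. The latter exception is where the first failure occurs.

An element of $\C_{-2,t-1}$ has $t+1$ zeros and $n-2t$ ones. Its number of neighbors in $\C_{3,t+1-z}$ is therefore
\[
Q_z=\binom{t+1}{z}\binom{n-2t+z}{5-z}\qquad(0\le z\le5).
\]
Its degree in $\G_t$ is $K=D_4(2,t-1)+Q_0$. Let $R=D_5(2,t-1)-\lambda_t$.

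\begin{claim}\label{count}
If $t_0<t\le n^{0.6}$, then $Q_2+Q_3\ge R+n^{5/2}$. If $t=t_0$, then $\sigma=K+Q_1-\lambda_t$ satisfies $0<\sigma=O(n^{7/2})$.
\end{claim}

\begin{proof}
We have $R\sim n^4/24$ and $Q_2\sim t^2n^3/12$, which settles the range $t\ge\sqrt n$. For $t_0\le t\le\sqrt n$, formula~\eqref{defd} gives $R=\binom{n-t}{4}-\binom n3+O(n^{5/2})$. Expanding, up to additive errors $o(1)$,
\begin{align*}
24R/n^3&=n-4t+6t^2/n-10,\\
24Q_2/n^3&=2t^2+2t-12t^3/n-6t^2/n+24t^4/n^2,\\
24Q_3/n^3&=2t^3/n-8t^4/n^2,\\
24(Q_4+Q_5)/n^3&=t^4/n^2.
\end{align*}
Put $\xi=n-2t^2-t$. Substituting $2t^2=n-t-\xi$, we obtain
\[
\frac{24(R-Q_2-Q_3)}{n^3}=\xi-\frac{5t\xi}{n}+\frac{7t^2}{n}-\frac{16t^4}{n^2}-10+o(1)=(1+o(1))\xi-10.5+o(1).
\]
If $t>t_0$, then $\xi\le10$ and the first assertion follows. If $t=t_0$, then $11\le\xi=O(\sqrt n)$. Since $\sigma=R-Q_2-Q_3-Q_4-Q_5$, we get $24\sigma/n^3=(1+o(1))\xi-10.75+o(1)$, and the second assertion follows.
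\end{proof}

\begin{claim}\label{direct}
For $t_0\le t\le n^{0.6}$ there is a $(3,2)$-weighting with the following total weights:
\begin{enumerate}
\item[(1)] $d_5(3,i)$ at each element of $\C_{3,i}$ with $i\ge t$, and at least $\lambda_t-D_4(3,i)$ if $i<t$;
\item[(2)] at most $\lambda_t-\mu-D_4(3,s)$ at each element of $\C_{-2,s}$ with $s=t$ or $s\le t-2$;
\item[(3)] at most $\lambda_t-D_4(3,t-1)$ at each element of $\C_{-2,t-1}$, provided that $t>t_0$.
\end{enumerate}
\end{claim}

\begin{proof}
Start with all weights equal to $1$. Then (2) holds for $s=t$, since $d_5(3,t)-d_5(2,t)\sim n^3/6$. For $i<t$, an element of $\C_{3,i}$ may lose a total weight of $\lambda_i-\lambda_t\sim(t-i)n^4/24$ without violating~(1).

For $s\le t-2$, remove a total weight of $(t-s)n^4/12$ at each element of $\C_{-2,s}$. This gives~(2). If $s\le t-3$ we remove it evenly from the $\Theta(n^5)$ pairs going to $\C_{3,s+2}$, and if $s=t-2$ from the $\Theta(tn^4)$ pairs going to $\C_{3,t-1}$. In both cases the class in $\cL_3$ is larger than $\C_{-2,s}$ by a factor tending to infinity. So an element of $\C_{3,i}$ loses only $o((t-i)n^4)$.

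If $t>t_0$, also remove a total weight of $R+n^{5/2}$ at each element of $\C_{-2,t-1}$, evenly from its $Q_2+Q_3$ pairs going to $\C_{3,t-1}\cup\C_{3,t-2}$. This is possible by Claim~\ref{count}. It gives~(3), as $D_4(3,t-1)-D_4(2,t-1)=O(n^2)$. An element of $\C_{3,t-1}$ has $O(t^3n^2)=o(Q_2)$ neighbors in $\C_{-2,t-1}$, so it loses $o(n^4)$. An element of $\C_{3,t-2}$ has $(1+o(1))t^2n^3/12\sim Q_2$ such neighbors. It loses $(1+o(1))n^4/24$, which is about half of what it may lose.
\end{proof}

For $t>t_0$ this weighting is balanced with $\lambda=\lambda_t$.

\begin{claim}\label{upto}
Every $M\le|\G_{t_0}|$ is good.
\end{claim}

\begin{proof}
By~\eqref{crit}, all $\lambda_t$-families with $t_0<t\le0.44n$ are optimal. So we may assume that $\Sigma_5<M<|\G_{\lfloor0.44n\rfloor}|$. Put $x=M-\Sigma_5$ and $t_1=\lfloor0.4n\rfloor$. Since $|\C_{3,i+1}|\le|\C_{3,i}|/2$ for $i\ge t_1$, we have $|\C_{3,t_1}|\ge n^7x$.

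Let $\F\supseteq\cL_0$ have size $M$. Run the process from the proof of Claim~\ref{five} up to $\lambda=\lambda_{t_1}$. If $|\F'|=M$ at some point, we are done. Otherwise we end with $\F'\in\bC_3$ such that $|\F'|<M$ and $\Phi_\lambda(\F')\le\Phi_\lambda(\F)$. At most $xn^6$ elements of $\C_{3,t_1}$ belong to $\F'$ or have a neighbor in $\F'\cap\cL_{-3}$. Add $M-|\F'|$ of the others to $\F'$. Each has degree exactly $\lambda$, so the value of $\Phi_\lambda$ does not change.
\end{proof}

For the rest of the section $t=t_0$. The expression in Theorem~\ref{main} equals $|\G_t|+\lambda_t-K$. By Claim~\ref{count}, $\lambda_t-K=Q_1-\sigma\sim Q_1=\Theta(n^{9/2})$. For $0\le y\le Q_1$ there is a $\lambda_t$-family of size $|\G_t|+y$, and by Lemma~\ref{two} it is a best centered family of that size. It has $\comp(\G_t)+y\lambda_t$ comparable pairs.

\begin{claim}\label{bad}
The size $|\G_t|+\lambda_t-K$ is bad.
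\end{claim}

\begin{proof}
Let $y=\lambda_t-K$, so that $y+1\le Q_1$. Remove one element $B\in\C_{-2,t-1}$ from $\G_t$, and add $y+1$ of its neighbors in $\C_{3,t}$. The number of comparable pairs becomes
\[
\comp(\G_t)-K+(y+1)(\lambda_t-1)=\comp(\G_t)+y\lambda_t-1.\qedhere
\]
\end{proof}

\begin{claim}\label{last}
The size $|\G_t|+y$ is good whenever $0\le y<\lambda_t-K$.
\end{claim}

\begin{proof}
Suppose not. Then some $\F\supseteq\cL_0$ of this size has $\Phi_\lambda(\F)<\Phi_\lambda(\G_t)+(\lambda_t-\lambda)y$ for every $\lambda$. Let $\Z$ be the set of elements of $\F\cap\cL_{\pm3}$ with index at most $t$, and let $\B=(\C_{2,t-1}\cup\C_{-2,t-1})\setminus\F$. For $B\in\B$ let $z(B)$ be the number of neighbors of $B$ in $\Z$ at distance $5$.

Take $\lambda\in\{\lambda_t,\lambda_t-\mu\}$. We follow the proof of Lemma~\ref{trunc} with the $(3,2)$-weighting from Claim~\ref{direct}, with $\U=\I_3$, and with $\W$ consisting of $\I_3$ and the elements of $\cL_{\pm3}$ of index above $t$. That weighting is balanced except at $\C_{-2,t-1}$. So~\eqref{gain} still holds, and only the terms with $X\in\B$ can be negative.

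Elements of $\Z$ have load at least $\lambda_t$. An element $B\in\B$ has no weight at distances above $5$, because $b_6(t-1)=b_7(t-1)=0$. Hence its load, minus the weight of its pairs with other elements outside $\F$, is at most $K+z(B)$. Finally $\Phi_\lambda(\F')\ge\Phi_\lambda(\G_t)$ by Lemma~\ref{two}. Thus~\eqref{gain} yields
\begin{equation}\label{defect}
(\lambda_t-\lambda)(|\Z|-y)+\sum_{B\in\B}\big(\lambda-K-z(B)\big)<0.
\end{equation}
With $\lambda=\lambda_t$, this shows that some $B$ has $z(B)>\lambda_t-K>y$. In particular $|\Z|>y+1$. Now take $\lambda=\lambda_t-\mu$, and let $\Y\ne\emptyset$ be the set of $B\in\B$ whose term in~\eqref{defect} is negative.

If $|\Y|=1$, then $z(B)\le|\Z|$ and $\lambda_t-K\ge y+1$ show that the left side of~\eqref{defect} is at least $(\mu-1)(|\Z|-y-1)\ge0$, a contradiction.

Suppose that $|\Y|\ge2$. Each $B\in\Y$ has $z(B)\ge(1-o(1))Q_1$, and only $Q_2+\dots+Q_5=O(n^4)$ of its neighbors at distance $5$ have index below $t$. So all but $o(Q_1)$ of its $Q_1$ neighbors of index $t$ at distance $5$ lie in $\Z$, and its term in~\eqref{defect} is $-O(n^4)$.

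Two distinct elements $B,B'\in\C_{-2,t-1}$ have only $O(Q_1/t)$ common neighbors in $\C_{3,t}$. Indeed, $B'_j>B_j$ for some $j$, and only an $O(1/t)$ fraction of the neighbors of $B$ in $\C_{3,t}$ raise a given coordinate. The mirror statement holds for $\C_{2,t-1}$. Hence $|\Z|\ge(2-o(1))Q_1$, and so $|\Z|-y\ge|\Z|/3$.

On the other hand, an element of $\C_{3,t}$ has $O(t^4n)=O(n^3)$ neighbors in $\C_{-2,t-1}$. Double counting gives $|\Y|=O(|\Z|n^3/Q_1)=O(|\Z|n^{-3/2})$. The left side of~\eqref{defect} is therefore at least $\mu|\Z|/3-O(|\Z|n^{5/2})>0$, again a contradiction.
\end{proof}

Claims~\ref{upto}--\ref{last} give the formula for $M_0(n,2)$. The asymptotic form follows from $|\C_{3,t}|=n^{(1+o(1))t}$.\hfill\qed

\section{Proof of Theorem~\ref{large}}\label{seclarge}

\textbf{Part (a).} Let $j\ge2$, $m=\lfloor j/2\rfloor$ and $\lambda=2D_{j-1}(0)$. By~\eqref{asym}, $\min_iD_j(i)/\lambda=\Theta(2^{-j}n/j)\to\infty$. So $\lambda$ is admissible and nothing is critical. The unique $\lambda$-family has size $\Sigma_j$, and it is optimal by Lemma~\ref{exist} and~\eqref{crit}.

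\medskip
\textbf{Part (c).} We may assume that $\eps$ is small. Let $m=\lfloor(3/2-\eps/3)\log n\rfloor$ and $\lambda=D_{2m-2}(0)$. Then $\min_iD_{2m+1}(i)/\lambda=2^{-2m}n^{3-o(1)}\to\infty$, so $\lambda$ is admissible. A critical $s$ has $\lambda\sim D_{2m-1}(s)$ or $\lambda\sim D_{2m}(s)$. Hence $1-s/n$ is $2^{-1/3}+O(\eps)$ or $2^{-2/3}+O(\eps)$. In both cases $0.1n\le s\le0.45n$ and $\kappa(s/n)<1.4$, so $\kappa(s/n)^m<n^{0.9}$. By Lemma~\ref{exist} and~\eqref{crit}, there is a good size in $[\Sigma_{2m-1},\Sigma_{2m+1}]$.

It remains to show that no $\F\in\bC_m$ is optimal when $m\ge(3/2+\eps/3)\log n$ and $v=n-m-1$ exceeds a large absolute constant. The larger values of $m$ account for only $n^{O(1)}$ sizes. Take $B\in\C_{m-1,0}\subseteq\F$ and $A\in\C_{m+1,\lfloor v/2\rfloor}$. It suffices to show that $A$ has smaller degree in $\F$ than $B$, for then we can exchange them.

The element $A$ has $N=m+1+\lceil v/2\rceil$ nonzero coordinates. If $m\le0.195n$, its degree is at most
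\[
\binom{N+2m+1}{2m+1}\le n^3\Big(\frac12+\frac{2.5m+1}{n}\Big)^{2m-2}\binom{n}{2m-2}<\binom n{2m-2},
\]
while $B$ has at least $\binom n{2m-2}$ neighbors in $\cL_{-m+1}$.

If $m>0.195n$, then $m-1\ge0.24v$, and the degree of $A$ is at most $3^N\le3^{m+2}\exp(0.55v)$. We can lower the $2$'s of $B$ by a total of at most $m-1$ in at least $3^{m-1}/2$ ways. Lowering $\lfloor0.24v\rfloor$ of its $1$'s as well keeps us inside $\I_m$. So for large $v$ the degree of $B$ is at least
\[
\tfrac12\,3^{m-1}\binom{v}{\lfloor0.24v\rfloor}\ge\tfrac12\,3^{m-1}\exp(0.551v),
\]
which exceeds the degree of $A$.

\medskip
\textbf{Part (b).} By part (c) we may assume that $j\le3.1\log n$. Let $m=\lfloor j/2\rfloor$, and list $\cL_{\pm m}$ in order of increasing price. For $\Sigma_{j-1}\le M<\Sigma_j$, let $\G$ consist of $\I_m$ and the first $M-\Sigma_{2m-1}$ elements of the list. Let $A$ be the next element and $\lambda$ its price, so that $\G$ is a $\lambda$-family.

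By Chernoff's bound, all but an $o(1)$ fraction of $\cL_{\pm m}$ has index within $n^{2/3}$ of $n/3$. Among these typical elements, those in $\cL_m$ precede those in $\cL_{-m}$. So for all but an $o(1)$ fraction of the sizes $M$, the element $A$ is typical and
\[
\lambda\sim\frac{(2n/3)^{j-1}}{(j-1)!}.
\]
We consider only these $M$. Every $s$ that is critical for $e=2m$ is then $(1/3+o(1))n$. By Lemmas~\ref{exist} and~\ref{two}, $\G$ is a best centered family of size $M$.

Suppose that $j\le(1-\eps)\log_{3/2}n$. Then $D_{j-2}(0)=o(\lambda)$ and $\lambda=o(\min_iD_j(i))$. Thus $\lambda$ is admissible, and every critical $s$ is $(1/3+o(1))n$. So $\G$ is optimal by Lemma~\ref{exist} and~\eqref{crit}.

Suppose now that $j\ge(1+\eps)\log_{3/2}n$. The degree of $A$ in $\G$ is at most $\lambda$: this is clear if $A\in\cL_{-m}$, and if $A\in\cL_m$ then its neighbors in $\cL_{-m}$ have price above $\lambda$. It is therefore enough to find $B\in\G$ of degree greater than $\lambda$. If $j=2m$, any $B\in\C_{m-1,0}$ will do, as its degree is at least $(1+o(1))n^{j-2}/(j-2)!$.

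Let $j=2m+1$, and let $t$ be the least index with $D_{2m-1}(t)<\lambda$. Put $\zeta=n^{-1/j}$, which lies in a compact subinterval of $(2/3,4/5)$, and put $p=t/(n-t)$. By~\eqref{asym}, $1-t/n=2/(3\zeta)+o(1)$, so $p=3\zeta/2-1+o(1)$ and $p<1/2$. Take $B\in\C_{-m+1,t-2}$. By~\eqref{asym} again, the number of elements above $B$ with height at most $m$ is
\[
D_{2m-1}(m-1,t-2)\ge(1+1/n)\lambda.
\]
Those missing from $\G$ lie in $\cL_m$ and have index below $t$. They arise by raising $z\ge m-2$ of the $t+m-3$ zeros of $B$, so their number is at most
\[
(1+o(1))\,\lambda\sum_{z\ge m-2}\binom{2m-1}{z}p^z(1-p)^{2m-1-z}=O\big(\lambda\,(4p(1-p))^m\big).
\]
Now $\zeta^2-4p(1-p)=(1-\zeta)(8-10\zeta)+o(1)$ is bounded below by a positive constant, and $\zeta^{2m}=O(1/n)$. So only $o(\lambda/n)$ of these neighbors are missing, and $B$ has degree greater than $\lambda$.\hfill\qed

\section{Proof of Theorem~\ref{bigk}}

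Fix $k\ge3$, and put $\lambda=0.6n$ and $\Phi(\F)=\comp(\F)-\lambda|\F|$. If $nk$ is even, let $\mathbf K$ consist of the families with $\cL_0\subseteq\F\subseteq\cL_{-1}\cup\cL_0\cup\cL_1$. If $nk$ is odd, let it consist of all subsets of $\cL_{-1/2}\cup\cL_{1/2}$. Every centered family with size in $[\Sigma_1,\Sigma_2]$ belongs to $\mathbf K$.

Choose $\F\in\mathbf K$ minimizing $\Phi$. Comparison with a middle layer gives
\begin{equation}\label{upper}
0\le\comp(\F)\le\lambda(|\F|-\Sigma_1).
\end{equation}
Call the layers $\cL_{\pm1}$ or $\cL_{\pm1/2}$ \emph{free}. By minimality, an element of a free layer belongs to $\F$ if its degree in $\F$ is below $\lambda$, and does not if its degree is above $\lambda$.

We first show that $|\F|=(1+o(1))\Sigma_1$. By Chernoff's bound, all but $o(\Sigma_1)$ elements of the free layers have $(1+o(1))d$ neighbors in each adjacent layer, where $d=nk/(k+1)\ge0.75n$. If $nk$ is even, none of these elements lies in $\F$. If $nk$ is odd, we obtain $\F$ by deleting $2\Sigma_1-|\F|$ elements from the two free layers. Hence $\comp(\F)\ge d(|\F|-\Sigma_1)-o(n\Sigma_1)$, and~\eqref{upper} gives the bound.

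Choose $X$ of height $0$ or $1/2$ with $\lceil0.42n\rceil$ zeros and $\lceil0.36n\rceil$ coordinates equal to $k$. This is possible because the other coordinates must average $7k/11+o(1)$, and $1<7k/11<k-1$. Call an element \emph{near} if it differs from $X$ in at most five coordinates. A near element has $0.58n+O(1)$ neighbors one layer below it and $0.64n+O(1)$ neighbors one layer above it.

\textbf{Case 1:} $nk$ is even. Near elements of $\cL_{-1}$ have degree above $\lambda$, so they are not in $\F$. The neighbors of $X$ in $\cL_1$ then have degree below $\lambda$, so they are all in $\F$. Thus $X$ has degree above $\lambda$, and $\Phi(\F\setminus\{X\})<\Phi(\F)$. Since $|\F|-1\in[\Sigma_1,\Sigma_2]$, this size is bad.

\textbf{Case 2:} $nk$ is odd. Near elements of $\cL_{1/2}$ have degree below $\lambda$, so they are in $\F$. Hence no element of $\cL_{-1/2}$ that differs from $X$ in at most four coordinates is in $\F$. A neighbor $A$ of $X$ in $\cL_{3/2}$ therefore has degree below $\lambda$, and $\Phi(\F\cup\{A\})<\Phi(\F)$. So the size $|\F|+1$ is bad.

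In both cases $\Sigma_1<M_0(n,k)\le|\F|+1=(1+o(1))\Sigma_1$.\hfill\qed

\section{Open problems}

For $k\ge3$ we have found $M_0(n,k)$ only asymptotically. The exchange in the last section needs elements with many more zeros than coordinates equal to $k$, and such elements already occur close to $\{0,k\}^n$. This suggests the following.

\begin{ques}
Is $M_0(n,k)-\Sigma_1(n,k)=(2+o(1))^n$ for every fixed $k\ge3$?
\end{ques}

For $k=2$, Theorem~\ref{large} does not decide every individual size between $M_0(n,2)$ and $\Sigma_{3\log n}$.

\begin{ques}
For fixed $j$, is every bad $M\le\Sigma_j(n,2)$ within $(2+o(1))^n$ of $\Sigma_{2m}(n,2)$ for some $m\ge3$?
\end{ques}

Finally, we have not described the optimal families of bad sizes. In particular, the question from~\cite{bpw} about the optimal families of size $\Sigma_{\sqrt n}(n,2)$ remains open.

\end{document}
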